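\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Virtual Subfields and the Square-Root Barrier\\ for Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Paley graph of prime order $p$ has clique number at most $\sqrt p$, and it has been asked whether sum-of-squares certificates of fixed degree can prove a better bound. We answer this negatively, in every degree, for certificates whose coefficients are character sums or solution counts of bounded size. For a set of primes of positive density, the best bound such certificates prove is exactly $\sqrt p$, although the clique number is $O(p^{2/5})$. The certificates may depend on $p$, may use the exact values of the sums, and may use any true operator norm bound with a factor $p^{\varepsilon}$ to spare. The question for unrestricted coefficients is not settled here.

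The obstruction is a \emph{virtual subfield} of $\FF_p$ of order $p^{1/m}$, which we obtain by taking an $m$-th root of a Frobenius element. It also gives a lower bound with no restriction on coefficients. When the operations of the field are among the variables, no fixed degree of sum-of-squares proves that $\FF_p$ has no proper subfield, even from all the exact statistics of $\FF_p$ of that degree.
\end{abstract}

\section{Introduction}

Many extremal problems over finite fields have a threshold at the square root of the order of the field. The Cauchy--Schwarz inequality, eigenvalue bounds and character sum estimates work well above the threshold and give nothing below it. The standard example is the Paley graph $G_n$, in which two elements of $\FF_n$ are adjacent when their difference is a nonzero square. Its clique number $\omega(G_n)$ is at most $\sqrt n$. If $n$ is a square, the subfield of index two attains this bound~\cite{BDR}, so an argument that applies to all finite fields cannot improve it. For a prime $p$ the truth is different. Hanson and Petridis~\cite{HP} gained a constant factor, and Cochrane~\cite{Coc} has recently proved $\omega(G_p)=O(p^{2/5})$. Both use the polynomial method in characteristic $p$.

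Whether convex relaxations can also pass the threshold has been studied by several authors~\cite{GLV,MMP,KM,KY,Kun}, mainly through the sum-of-squares hierarchy~\cite{Las,Par}. Kunisky and Yu~\cite{KY} prove that the relaxation of degree $4$ has value $\Omega(p^{1/3})$. They report numerical values growing like $p^{0.4}$, and pose the problem of turning these into a proof. A power saving in degree $4$ is recorded as a conjecture in~\cite[Entry~12]{Rand}. For random graphs, no fixed degree gives a power saving~\cite{BHKKMP}. However, the norm bounds behind that result fail for Paley graphs~\cite{KY}. The subfield does not decide the matter either. A certificate for $G_p$ need not be valid for any other field, and it can exploit the exact values of character sums modulo $p$, which no field of square order shares.

We study the certificates that can be written down in terms of such sums. Their coefficients are real linear combinations of solution counts of systems of equations of bounded size, and we say that they have \emph{bounded complexity}. This covers squares assembled from graph matrices with boundedly many vertices, conditioning on boundedly many vertices, and Cauchy--Schwarz arguments in the style of flag algebras~\cite{Raz}. We prove that, for a positive density of primes, none of these certificates improves on $\sqrt p$ at all, whatever its degree. To our knowledge, no lower bound of order $\sqrt p$ covering all degrees was known for this class. We stop short of the full problem, as we do not treat arbitrary real coefficients. In particular, our bound is incomparable with that of~\cite{KY}, which is weaker and confined to degree $4$ but has no such restriction.

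The proof shows that $\FF_p$ behaves, as far as these arguments can tell, as if it had a subfield of order $p^{1/m}$. The number of points of a variety over $\FF_p$ is the trace of a Frobenius element, and passing to an extension of degree $m$ raises that element to the $m$-th power. We go in the opposite direction and take an $m$-th root. This assigns a real number of points to varieties over a nonexistent field of order $p^{1/m}$. The main work is to show that these numbers satisfy the Cauchy--Schwarz inequality exactly, with no error term. Exactness is needed because the coefficients of a certificate may be arbitrarily large.

Several ingredients have precedents. Evaluating a counting formula at an impossible value of a parameter is the idea of Grigoriev's knapsack lower bound~\cite{Gri}. The use of Zariski density to move identities between Frobenius elements is standard; see Serre~\cite{Ser}. Ellenberg and Larsen~\cite{EL} show that a real motivic measure that is nonnegative on \emph{all} varieties counts points over an actual finite field, whereas we need positivity only up to a fixed size. Our symmetry reduction follows Gatermann and Parrilo~\cite{GP} and Raymond, Saunderson, Singh and Thomas~\cite{RSST}.

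Section~\ref{sec:background} contains the definitions and the facts we use from \'etale cohomology. The results are stated in Section~\ref{sec:result}. Roots of Frobenius are treated in Section~\ref{sec:roots} and virtual subfields in Section~\ref{sec:virtual}, and Section~\ref{sec:lower} derives the lower bounds.

\section{Background}\label{sec:background}

\textbf{Notation.}
The letters $p$ and $r$ denote primes, and \emph{almost all} means all but finitely many. We write $[n]=\{1,\dots,n\}$ and $(n)_v=n(n-1)\cdots(n-v+1)$. The operator norm of a matrix $M$ is $\|M\|$.

A \emph{split set} consists of almost all of the primes that split completely in some number field. By the Chebotarev density theorem, a split set has positive density. We always take the field to contain $\sqrt{-1}$, so that all primes in the set satisfy $p\equiv1\pmod 4$.

\subsection{Counting Terms}

We consider structures $(R,S)$, where $R$ is a finite commutative ring and $S\subseteq R$. An \emph{atom} is a condition on variables of one of the forms
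\[
u=v,\qquad u+v=w,\qquad uv=w,\qquad u\in S.
\]

\begin{definition}
A \emph{basic term} $\#_{z}[\alpha]$ is given by a tuple $x$ of free variables, a tuple $z$ of bound variables, and a finite set $\alpha$ of atoms in these variables. Its value in $(R,S)$ at an assignment to $x$ is the number of assignments to $z$ satisfying $\alpha$. Its \emph{size} is the total number of variables.

A \emph{term} is a formal real linear combination of basic terms with the same free variables, and its size is the largest of their sizes. A term is \emph{closed} if it has no free variables, and \emph{pure} if it does not mention $S$.
\end{definition}

We identify basic terms that differ by renaming bound variables, and write $[\alpha]$ when there are no bound variables. Terms can be multiplied, by keeping their bound variables disjoint, and summed over a free variable, by binding it. The size of a product is at most the sum of the sizes. We write $t^{(R,S)}$ for the value of a closed term, or $t^R$ if $t$ is pure.

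\begin{example}
The pure term $D(x_1,\dots,x_v)=\prod_{i<j}(1-[x_i=x_j])$ is the indicator of distinctness. In a finite field of odd characteristic, the quadratic character $\chi$ is given by
\[
\chi(x-y)=\#_{z,u}[zz=u,\ u+y=x]-1 .
\]
Adjacency in the Paley graph is the pure term
\[
\mathrm{adj}(x,y)=\tfrac12\bigl(\chi(x-y)+1-[x=y]\bigr).
\]
Consequently, a sum of products of values $\chi(x_i-x_j)$ over boundedly many variables, required to be distinct or not, is a pure term of bounded size. The entries of graph matrices are of this form.
\end{example}

\subsection{Sums of Squares}

Take a variable $s_x$ for each $x\in\FF_p$. Let $\mathcal J$ be the ideal generated by all $s_x^2-s_x$, and by $s_xs_y$ for distinct non-adjacent $x,y$. The monomials of the cliques of $G_p$ form a basis of the quotient by $\mathcal J$. A \emph{certificate} for the bound $\omega(G_p)\le\lambda$ expresses $\lambda-\sum_x s_x$ as a sum of squares modulo $\mathcal J$.

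\begin{definition}
A \emph{family of complexity $k$} is a vector of polynomials $f=(f_w)_{w\in\FF_p^v}$ of the form
\[
f_w=\sum_{i=0}^{k-v}\ \sum_{x\in\FF_p^i}c_i(w,x)\,s_{x_1}\cdots s_{x_i},
\]
where each $c_i$ is a pure term of size at most $k$, evaluated in $\FF_p$. A \emph{certificate of complexity $k$} is a congruence
\begin{equation}\label{eq:cert}
\lambda-\sum_x s_x\equiv\sum_j\sum_w f_{j,w}^2\pmod{\mathcal J}
\end{equation}
in which every $f_j$ is a family of complexity $k$.
\end{definition}

There is no bound on the number of families, and the real coefficients in the terms may depend on $p$ in any way. The congruence only has to hold for the one graph $G_p$.

\begin{example}\label{ex:hoffman}
Let $A=(\chi(x-y))_{x,y}$, and let $J$ be the all-ones matrix. Since $A^2=pI-J$ and $AJ=0$, the matrix $\Pi=\frac12(I-J/p-A/\sqrt p)$ is an orthogonal projection. With $n=\sum_xs_x$, we have $s^TAs\equiv n^2-n$, and hence
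\[
\sqrt p-n\equiv\frac{(\sqrt p-n)^2}{\sqrt p}+\frac{2\sqrt p}{\sqrt p+1}\sum_w(\Pi s)_w^2\pmod{\mathcal J}.
\]
This is a certificate of complexity $4$ with $\lambda=\sqrt p$.
\end{example}

A \emph{pseudoexpectation of degree $2d$} in a set of Boolean variables is a linear functional $\pE$ on multilinear polynomials of degree at most $2d$, with $\pE[1]=1$ and $\pE[f^2]\ge0$ whenever $\deg f\le d$. Products are reduced using the relations $y^2=y$. It \emph{satisfies} a constraint $h=0$ if $\pE[hf]=0$ whenever $\deg h+\deg f\le2d$. Constraints satisfied by such a functional have no sum-of-squares refutation of degree $2d$.

\subsection{Point Counts and Cohomology}

A \emph{scheme} means a separated scheme of finite type over $\ZZ$. A \emph{counting function} is a function on prime powers of the form
\[
N(n)=\sum_ic_i\,|X_i(\FF_n)|,
\]
with finitely many schemes $X_i$ and $c_i\in\QQ$. A \emph{fibre function} on a scheme $Y$ has the form $\phi(y)=\sum_ic_i\,|(X_i)_y(\FF_n)|$ for $y\in Y(\FF_n)$, with finitely many morphisms $X_i\to Y$ and $c_i\in\QQ$. Taking fibre products shows that fibre functions are closed under multiplication, and that
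\[
\langle\phi,\psi\rangle(n)=\sum_{y\in Y(\FF_n)}\phi(y)\psi(y)
\]
is a counting function. We regard each such function as given together with a presentation.

Fix a prime $\ell$ and put $\Lambda=\overline{\QQ}_\ell$. For a number field $K$, let $\Gamma_K$ be its absolute Galois group, and let $\Fr_\pp$ be a geometric Frobenius element at a prime $\pp$ of norm $\mathrm N\pp$. The character $c$ by which $\Gamma_K$ acts on $\Lambda(-1)$ satisfies $c(\Fr_\pp)=\mathrm N\pp$ for $\pp\nmid\ell$.

We call a lisse $\Lambda$-sheaf $F$ on a $K$-variety $Z$ \emph{pure of weight $w$} if it extends to a lisse sheaf on a model of $Z$ over some $\mathcal O_K[1/n]$ with the following property. At each closed point $y$, the Frobenius eigenvalues are algebraic, and all their complex conjugates have absolute value $|k(y)|^{w/2}$. We use four standard facts~\cite{SGA,Del}.

\begin{itemize}
\item[(C1)] \emph{Trace formula and base change.} Let $F$ be pure. For almost all $\pp$, the groups $H^a_c(Z_{\overline K},F)$ are unramified at $\pp$. For every $j\ge1$, the alternating sum of the traces of $\Fr_\pp^j$ on them equals $\sum_y\tr(\Fr_y\mid F)$, where $y$ ranges over the points of $Z$ over the field with $(\mathrm N\pp)^j$ elements. Similarly, for a morphism of schemes $f\colon X\to Y$ and outside characteristic $\ell$, the number of points of $X_y$ is $\sum_a(-1)^a\tr(\Fr_y\mid R^af_!\Lambda)$.
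\item[(C2)] \emph{Mixedness} \cite[Th\'eor\`eme 3.3.1]{Del}. After inverting $\ell$, each $R^af_!\Lambda$ has a finite filtration whose quotients are constructible and pointwise pure of integer weights.
\item[(C3)] \emph{The Riemann hypothesis} \cite[Corollaire 3.3.4]{Del}. If $F$ is pure of weight $w$, then for almost all $\pp$ the eigenvalues of $\Fr_\pp$ on $H^a_c(Z_{\overline K},F)$ are algebraic, and all their conjugates have absolute value at most $(\mathrm N\pp)^{(a+w)/2}$.
\item[(C4)] \emph{Top degree.} Let $Z$ be smooth and geometrically connected of dimension $\delta$, and let $P,P'$ be irreducible lisse sheaves on $Z_{\overline K}$. Then $H^a_c(Z_{\overline K},P\otimes P'^\vee)$ vanishes for $a>2\delta$. In degree $2\delta$ it vanishes if $P\not\cong P'$. For $P=P'$, the evaluation map $P\otimes P^\vee\to\Lambda$ identifies it with $\Lambda(-\delta)$.
\end{itemize}

\section{Main result}\label{sec:result}

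Our main theorem shows that the certificate of Example~\ref{ex:hoffman} is optimal among all certificates of bounded complexity.

\begin{theorem}\label{thm:main}
For every $k$ there is a split set of primes $p$ for which every certificate of complexity $k$ for $\omega(G_p)\le\lambda$ has $\lambda\ge\sqrt p$.
\end{theorem}

By~\cite{Coc}, these certificates therefore overestimate the clique number by a factor $\Omega(p^{1/10})$. The theorem remains true if they may appeal to norm bounds, however those bounds are proved, provided a small power of $p$ is left to spare. Taking $M$ diagonal below covers pointwise estimates such as Weil's bound, with the same proviso.

\begin{corollary}\label{cor:spectral}
For every $k$ and $\varepsilon>0$ there is a split set of primes for which $\lambda\ge\sqrt p$ still holds when the right side of~\eqref{eq:cert} may also contain any number of summands
\[
f^T(\beta I-M)f,\qquad \beta\ge p^{\varepsilon}\|M\|.
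\]
Here $f$ is a family of complexity $k$ indexed by some $\FF_p^v$, and $M$ is a symmetric matrix whose entry $M_{w,w'}$ is given by a pure term of size at most $k$.
\end{corollary}

No restriction on coefficients is needed if the elements of the field are not named in advance. For $x,y,z\in[p]$, take Boolean variables $a_{xyz}$, $b_{xyz}$ and $s_x$, standing for $x+y=z$, $xy=z$ and $x\in S$. Each bijection $[p]\to\FF_p$ gives an assignment to $a$ and $b$.

\begin{theorem}\label{thm:unlabelled}
For all $m,d\ge2$ there is a split set of primes $p$ for which there is a pseudoexpectation $\pE$ of degree $2d$ in the variables $a,b,s$ with the following properties.
\begin{enumerate}
\item On polynomials in $a$ and $b$, it is the true expectation over a uniformly random bijection $[p]\to\FF_p$.
\item It satisfies $\sum_xs_x=p^{1/m}$ and, for all $x,y,z$,
\[
s_xs_ya_{xyz}(1-s_z)=0,\qquad s_xs_yb_{xyz}(1-s_z)=0 .
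\]
\end{enumerate}
\end{theorem}

The sum-product theorem of Bourgain, Katz and Tao~\cite{BKT} says that a subset of $\FF_p$ of intermediate size grows polynomially under addition or multiplication. By Theorem~\ref{thm:unlabelled}, in this formulation no fixed degree proves that it grows at all.

All three statements come from the following lemma. We call the functional $\E$ a \emph{virtual subfield} of index $m$.

\begin{lemma}\label{lem:virtual}
For all $m\ge2$ and $k\ge1$ there is a split set of primes $p$ for which there is a linear functional $\E$ on the closed terms of size at most $k$ with the following properties, where $q=p^{1/m}$.
\begin{itemize}
\item[(V1)] If $t$ is pure, then $\E(t)=t^{\FF_p}$.
\item[(V2)] If $\pi_i$ are real polynomials and $\sum_i\pi_i(r)\,t_i^{(\FF_{r^m},\FF_r)}=0$ for almost all primes $r$, then $\sum_i\pi_i(q)\,\E(t_i)=0$.
\item[(V3)] If $t$ is a term of size at most $k/2$ with free variables $x$, then $\E(\sum_xt^2)\ge0$.
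\end{itemize}
\end{lemma}

Some restriction on $p$ is necessary here. For $m=2$, a fixed integer is a square in every $\FF_{r^2}$, so (V1) and (V2) force it to be a square modulo $p$ once $k$ is large enough.

The arithmetic input to Lemma~\ref{lem:virtual} is a way of evaluating counting functions at $q$.

\begin{lemma}\label{lem:root}
Let $m\ge2$, and let $\mathcal N$ be a finite set of counting functions. Suppose we are given finitely many lists $(Y;\phi_1,\dots,\phi_h)$ of fibre functions on a scheme $Y$, with all $\langle\phi_i,\phi_j\rangle$ in $\mathcal N$. There is a split set of primes $p$ for which there is a map $\nu\colon\mathcal N\to\RR$ with the following properties, where $q=p^{1/m}$.
\begin{itemize}
\item[(a)] If $\pi_N,\rho_N$ are rational polynomials with
\[
\sum_N\pi_N(r)N(r)=\sum_N\rho_N(r)N(r^m)
\]
for almost all primes $r$, then $\sum_N\pi_N(q)\nu(N)=\sum_N\rho_N(q)N(p)$.
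\item[(b)] For each list and all real $\xi_1,\dots,\xi_h$, we have $\sum_{i,j}\xi_i\xi_j\,\nu(\langle\phi_i,\phi_j\rangle)\ge0$.
\end{itemize}
\end{lemma}

We prove Lemma~\ref{lem:root} in Section~\ref{sec:roots}. In Section~\ref{sec:virtual} we apply it to the extensions of degree $m$, averaged over their defining polynomials, and obtain Lemma~\ref{lem:virtual}. The lower bounds in Section~\ref{sec:lower} use only (V1)--(V3).

\section{Roots of Frobenius}\label{sec:roots}

This section proves Lemma~\ref{lem:root}. Everything in Section~\ref{sec:group} depends only on the data of the lemma, and is fixed before $p$ is chosen.

\subsection{Extending Counting Functions to a Group}\label{sec:group}

Consider one list $(Y;\phi_1,\dots,\phi_h)$, and the finitely many morphisms $f$ that present the $\phi_i$. By (C2) and Noetherian induction, $Y_\QQ$ is a finite disjoint union of smooth locally closed subvarieties on which every $R^af_!\Lambda$ has a finite filtration with lisse pure quotients. Over a suitable number field $K$, we split these subvarieties into geometrically connected components, which we call \emph{strata}. We then replace each quotient by its irreducible constituents. These are pure. They are also geometrically semisimple by Clifford's theorem, because the geometric fundamental group is normal in the arithmetic one.

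By (C1), each stratum $Z$ thus carries a finite set of pure, geometrically semisimple sheaves $F$, of weights $w(F)$, and there are rational numbers $n_{iF}$ such that
\begin{equation}\label{eq:expand}
\phi_i(y)=\sum_Fn_{iF}\tr(\Fr_y\mid F)
\end{equation}
at all points of $Z$ over the residue fields of almost all primes of $K$. All of this persists under finite extensions of $K$, so one field serves for all the lists.

Let $\mathcal P_Z$ be a set of representatives for the irreducible constituents of the sheaves $F$ on $Z_{\overline K}$. The group $\Gamma_K$ permutes their isomorphism classes. We enlarge $K$ so that it fixes each class. For sheaves $F,F'$ on $Z$ or on $Z_{\overline K}$, we abbreviate
\[
H^a(F,F')=H^a_c(Z_{\overline K},F\otimes F'^\vee).
\]

Let $V$ be the direct sum of the following representations of $\Gamma_K$:
\begin{itemize}
\item the line $\Lambda(-1)$;
\item the groups $H^a_c(X_{\overline K},\Lambda)$, for the schemes $X$ that present the members of $\mathcal N$;
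\item the groups $H^a(F,F')$, for every stratum and every pair of its sheaves $F,F'$.
\end{itemize}
Let $\GG$ be the Zariski closure of the image of $\Gamma_K$ in $\mathrm{GL}(V)$. It preserves each summand, and $c$ extends to a character of $\GG$. Enlarging $K$ once more, we may assume that $\GG$ is connected.

The primes of degree one have density one in $K$. By Chebotarev's theorem, the Frobenius elements at these primes are Zariski dense in $\GG$, even after finitely many primes are discarded. We refer to this as \emph{density}.

For $N=\sum_ic_i|X_i|$ in $\mathcal N$, define a regular function on $\GG$ by
\[
\tau_N(g)=\sum_ic_i\sum_a(-1)^a\tr\bigl(g\mid H^a_c((X_i)_{\overline K},\Lambda)\bigr).
\]
By (C1), for almost all primes $\pp$ of degree one, with $\mathrm N\pp=r$,
\begin{equation}\label{eq:tau}
\tau_N(\Fr_\pp^j)=N(r^j)\qquad\text{for all }j\ge1.
\end{equation}

We claim that, for every list and every $g\in\GG$,
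\begin{equation}\label{eq:gram}
\tau_{\langle\phi_i,\phi_j\rangle}(g)=\sum_Z\sum_{F,F'}n_{iF}\,n_{jF'}\,c(g)^{w(F')}\sum_a(-1)^a\tr\bigl(g\mid H^a(F,F')\bigr).
\end{equation}
By density, it is enough to check this at $g=\Fr_\pp$ for almost all $\pp$ of degree one, say of norm $r$. Under any isomorphism $\Lambda\cong\CC$, purity shows that the complex conjugate of $\tr(\Fr_y\mid F')$ is $r^{w(F')}\tr(\Fr_y\mid F'^\vee)$. Since $\phi_j(y)$ is rational, conjugating~\eqref{eq:expand} gives
\[
\phi_j(y)=\sum_{F'}n_{jF'}\,r^{w(F')}\tr(\Fr_y\mid F'^\vee).
\]
Multiply this by the expansion~\eqref{eq:expand} of $\phi_i(y)$, sum over $y$, and apply (C1). This gives~\eqref{eq:gram}.

Next we describe how $\GG$ acts on the cohomology of a stratum $Z$ of dimension $\delta$. For $P\in\mathcal P_Z$, put $M_{P,F}=\Hom_{Z_{\overline K}}(P,F)$. Geometric semisimplicity gives $F\cong\bigoplus_PM_{P,F}\otimes P$ on $Z_{\overline K}$, and therefore
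\begin{equation}\label{eq:decomp}
H^a(F,F')=\bigoplus_{P,P'}M_{P,F}\otimes M_{P',F'}^\vee\otimes H^a(P,P').
\end{equation}

\begin{lemma}\label{lem:tensor}
For every $g\in\GG$ there are automorphisms $A_{P,F}$ of $M_{P,F}$ and $C^a_{P,P'}$ of $H^a(P,P')$, with $C^{2\delta}_{P,P}=c(g)^\delta$, such that $g$ acts on each space~\eqref{eq:decomp} as
\[
\bigoplus_{P,P'}A_{P,F}\otimes A_{P',F'}^\vee\otimes C^a_{P,P'} .
\]
Here $A^\vee$ is the inverse transpose of $A$.
\end{lemma}

\begin{proof}
First let $\gamma\in\Gamma_K$, and choose an isomorphism $\gamma^*P\cong P$ for each $P$. Together with the canonical isomorphisms $\gamma^*F\cong F$, these induce automorphisms of $M_{P,F}$ and $H^a(P,P')$. The decomposition~\eqref{eq:decomp} is natural, so $\gamma$ acts as stated. The evaluation map $P\otimes P^\vee\to\Lambda$ is compatible with any choice of $\gamma^*P\cong P$, so (C4) gives $C^{2\delta}_{P,P}=c(\gamma)^\delta$.

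The tuples $(c,A,C)$ with $C^{2\delta}_{P,P}=c^\delta$ for all $P$ form a linear algebraic group. The displayed formula defines an algebraic representation of this group on $\Lambda(-1)\oplus\bigoplus_{a,F,F'}H^a(F,F')$. Its image is Zariski closed and contains the image of $\Gamma_K$. It therefore contains the image of $\GG$.
\end{proof}

\subsection{Choosing the Root}

Let $p$ be a sufficiently large prime that splits completely in $K$, and let $\pp$ lie above it. The semisimple part of $\Fr_\pp$ lies in a torus of the connected group $\GG$ \cite[Theorem 11.10]{Bor}. Tori over $\Lambda$ are divisible, so we can choose $\sigma\in\GG$ such that $\sigma^m$ is this semisimple part.

Now $c(\sigma)^m=p$, and the polynomial $T^m-p$ is irreducible over $\QQ$. Hence there is an isomorphism $\Lambda\cong\CC$ that takes $c(\sigma)$ to the positive real number $q=p^{1/m}$. We identify $\Lambda$ with $\CC$ in this way, and define
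\[
\nu(N)=\operatorname{Re}\tau_N(\sigma).
\]

To prove (a), consider the regular function
\[
g\longmapsto\sum_N\pi_N(c(g))\,\tau_N(g)-\sum_N\rho_N(c(g))\,\tau_N(g^m).
\]
It vanishes on $\GG$ by~\eqref{eq:tau} and density. Traces depend only on semisimple parts, so $\tau_N(\sigma^m)=\tau_N(\Fr_\pp)=N(p)$. Evaluating at $\sigma$ and taking real parts gives (a).

\subsection{Positivity}

To prove (b), we show that each stratum contributes a nonnegative real part to $\sum_{i,j}\xi_i\xi_j\tau_{\langle\phi_i,\phi_j\rangle}(\sigma)$ in~\eqref{eq:gram}. Fix a stratum $Z$ of dimension $\delta$, and apply Lemma~\ref{lem:tensor} to $\sigma$.

The eigenvalues of $\sigma$ are $m$-th roots of those of $\Fr_\pp$. By (C3), every eigenvalue of $\sigma$ on $H^a(F,F')$ thus has absolute value at most
\begin{equation}\label{eq:weights}
q^{(a+w(F)-w(F'))/2}.
\end{equation}

Let $\alpha$ and $\alpha'$ be eigenvalues of $A_{P,F}$ and $A_{P,F'}$ respectively, for the same $P$. Then $q^\delta\alpha/\alpha'$ is an eigenvalue of $\sigma$ on $H^{2\delta}(F,F')$, so $|\alpha/\alpha'|\le q^{(w(F)-w(F'))/2}$. Exchanging the roles of $F$ and $F'$ shows that equality holds. The number $\kappa_P=|\alpha|\,q^{-w(F)/2}$ therefore depends only on $P$.

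Divide each $A_{P,F}$ by $\kappa_P$, and multiply each $C^a_{P,P'}$ by $\kappa_P/\kappa_{P'}$. The conclusion of Lemma~\ref{lem:tensor} still holds, and now all eigenvalues of $A_{P,F}$ have absolute value $q^{w(F)/2}$. This has two consequences. First,
\[
q^{w(F')}\tr A_{P',F'}^\vee=\overline{\tr A_{P',F'}} .
\]
Second, all eigenvalues of $C^a_{P,P'}$ have absolute value at most $q^{a/2}$. This follows from~\eqref{eq:weights} on choosing $F$ containing $P$ and $F'$ containing $P'$.

By the first consequence, the contribution of $Z$ is exactly
\[
\sum_{P,P'}\zeta_P\,\overline{\zeta_{P'}}\,\Theta_{P,P'},
\]
where
\[
\zeta_P=\sum_{i,F}\xi_i\,n_{iF}\tr A_{P,F},\qquad
\Theta_{P,P'}=\sum_a(-1)^a\tr C^a_{P,P'} .
\]
Let $B$ be the sum of the dimensions of all the spaces $H^a(P,P')$. It does not depend on $p$. By the second consequence and (C4), the matrix $\Theta$ differs from $q^\delta I$ by at most $Bq^{\delta-1/2}$ in each entry. The real part of the contribution is therefore at least
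\[
\bigl(q^\delta-|\mathcal P_Z|\,B\,q^{\delta-1/2}\bigr)\sum_P|\zeta_P|^2 .
\]
This is nonnegative as soon as $q\ge(|\mathcal P_Z|B)^2$, a condition that does not involve $\xi$. There are finitely many strata, so (b) holds for all sufficiently large $p$ that split completely in $K$. This proves Lemma~\ref{lem:root}.

\section{Constructing virtual subfields}\label{sec:virtual}

We now prove Lemma~\ref{lem:virtual}. To use Lemma~\ref{lem:root}, we must describe the pair $(\FF_{r^m},\FF_r)$ over $\FF_r$ in a way that does not depend on $r$.

Let $U=\Aff^m$ be the scheme of monic polynomials $g\in\ZZ[T]$ of degree $m$, parametrized by their coefficients. For $g\in U(\FF_r)$, put $R_g=\FF_r[T]/(g)$, and let $S$ be its subring of constants. Write elements of $R_g$ in the basis $1,T,\dots,T^{m-1}$. Since $g$ is monic, every atom becomes a system of polynomial equations over $\ZZ$ in the coefficients of $g$ and the coordinates of the variables. So if $t$ is a basic term with $v$ free variables, its value in $(R_g,S)$ is a fibre function on $Y_v=U\times\Aff^{mv}$.

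Let $n(g)$ be the number of ordered factorizations of $g$ into two monic polynomials of positive degree. This is a fibre function on $U$ with values in $\{0,\dots,2^m\}$. The indicator of irreducibility,
\[
e(g)=\prod_{i=1}^{2^m}\Bigl(1-\frac{n(g)}{i}\Bigr),
\]
is therefore a fibre function too. Its sum over $U(\FF_r)$ is the number $\mathcal I(r)$ of monic irreducible polynomials of degree $m$. This is a rational polynomial in $r$ with leading coefficient $1/m$. When $e(g)=1$, the structure $(R_g,S)$ is isomorphic to $(\FF_{r^m},\FF_r)$.

For a basic term $t$, let $\phi_t$ be the product of $e$ and the value of $t$, a fibre function on $Y_v$. If $t$ is closed, summing $\phi_t$ over $U$ gives a counting function $N_t$ with
\begin{equation}\label{eq:Nt}
N_t(r)=\mathcal I(r)\,t^{(\FF_{r^m},\FF_r)} .
\end{equation}
If $t$ is closed and pure, then $N'_t(n)=t^{\FF_n}$ is also a counting function, and
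\begin{equation}\label{eq:pure}
N_t(r)=\mathcal I(r)\,N'_t(r^m).
\end{equation}
Finally, let $t,t'$ be basic terms with the same free variables $x$. Since $e^2=e$,
\begin{equation}\label{eq:inner}
\langle\phi_t,\phi_{t'}\rangle(r)=N_{\sum_xtt'}(r).
\end{equation}

There are only finitely many basic terms of size at most $k$, up to renaming variables. For each $v\le k/2$, form the list of all $\phi_t$ for which $t$ has free variables $x_1,\dots,x_v$ and size at most $k/2$. Let $\mathcal N$ consist of the inner products within these lists, together with the functions $N_t$ and $N'_t$ for terms of size at most $k$. Apply Lemma~\ref{lem:root}, and discard the finitely many $p$ with $\mathcal I(q)\le0$. For closed basic terms define
\[
\E(t)=\nu(N_t)/\mathcal I(q),
\]
and extend linearly.

Property (V1) follows from~\eqref{eq:pure} and part (a) of Lemma~\ref{lem:root}.

For (V2), expand the $t_i$ into basic terms. Their values are integers, so by choosing a $\QQ$-basis for the span of all coefficients we may assume that the polynomials $\pi_i$ are rational. Multiply the given identity by $\mathcal I(r)$ and use~\eqref{eq:Nt}. Part (a), with all $\rho_N=0$, gives the claim.

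For (V3), write $t=\sum_i\xi_it_i$ with the $t_i$ basic. By~\eqref{eq:inner} and part (a),
\[
\mathcal I(q)\,\E\Bigl(\sum_xt^2\Bigr)=\sum_{i,j}\xi_i\xi_j\,\nu(\langle\phi_{t_i},\phi_{t_j}\rangle).
\]
The right side is nonnegative by part (b). This proves Lemma~\ref{lem:virtual}.

\section{Sum-of-squares lower bounds}\label{sec:lower}

\subsection{Paley Graphs}

A certificate is only required to hold in $\FF_p$, so (V2) does not apply to it directly. We pass from $\FF_p$ to the virtual subfield by showing that the error of the certificate has norm zero.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\E$ be given by Lemma~\ref{lem:virtual} with $m=2$ and size bound $8k^2$, and suppose that~\eqref{eq:cert} holds. For a tuple $x$ of length $i$, write $S(x)$ for the term $[x_1\in S]\cdots[x_i\in S]$.

If $c_{j,i}$ are the terms defining the family $f_j$, put
\[
t_j(w)=\sum_i\sum_xc_{j,i}(w,x)\,S(x),\qquad
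\Delta=\lambda-\#_x[x\in S]-\sum_j\sum_wt_j(w)^2 .
\]
We have $\E(1)=1$ by (V1), and $\E(\#_x[x\in S])=\sqrt p$ by (V2). Hence (V3) gives
\[
\E(\Delta)\le\lambda-\sqrt p .
\]
It remains to show that $\E(\Delta)=0$.

Expand the squares in $\Delta$. Split each sum according to which of the variables required to lie in $S$ coincide, and symmetrize over the distinct ones. This produces pure terms $e_i(x_1,\dots,x_i)$ of size at most $2k$, symmetric in their arguments, such that in every structure
\begin{equation}\label{eq:multilinear}
\Delta=\sum_{i=0}^{2k}\sum_xD(x)\,e_i(x)\,S(x).
\end{equation}
Over $\FF_p$, the same computation shows that for distinct $x_1,\dots,x_i$, the number $i!\,e_i(x)$ is the coefficient of $s_{x_1}\cdots s_{x_i}$ in the multilinear reduction of $\lambda-\sum_xs_x-\sum_{j,w}f_{j,w}^2$. By~\eqref{eq:cert}, it vanishes whenever $x$ is a clique.

Consequently the pure term
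\[
h_i(x)=e_i(x)\prod_{l<l'}\mathrm{adj}(x_l,x_{l'}),
\]
which has size at most $4k^2$, vanishes identically on $\FF_p^i$. By (V1), $\E(\sum_xh_i^2)=0$. By (V3), the bilinear form $(t,t')\mapsto\E(\sum_xtt')$ is positive semidefinite on terms of size at most $4k^2$ with free variables $x$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:null}
\E\Bigl(\sum_xh_i(x)\,S(x)\Bigr)=0 .
\end{equation}

For odd $r$, every element of $\FF_r$ is a square in $\FF_{r^2}$. So in $(\FF_{r^2},\FF_r)$, the product of the adjacency terms equals $D(x)$ whenever $S(x)=1$. By~\eqref{eq:multilinear}, we have $\Delta=\sum_i\sum_xh_i(x)S(x)$ in all these structures. Property (V2) and~\eqref{eq:null} give $\E(\Delta)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
We rewrite each summand $f^T(\beta I-M)f$ as a sum of squares of families whose complexity is bounded in terms of $k$ and $\varepsilon$. The claim then follows from Theorem~\ref{thm:main}.

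If $\beta=0$, the summand is zero, so assume $\beta>0$. Put $n=\lceil k/\varepsilon\rceil$ and $L=M^n$. The matrix $M$ has $p^v\le p^k$ rows, so
\[
\tr L^2\le p^k\|M\|^{2n}\le\beta^{2n}.
\]
By convexity of $T^{2n}$, the polynomial
\[
\beta-T-\frac{\beta^{2n}-T^{2n}}{2n\beta^{2n-1}}
\]
is nonnegative on $\RR$. It therefore equals $g_1(T)^2+g_2(T)^2$ for real polynomials $g_1,g_2$ of degree at most $n$. Substituting $M$, we obtain
\[
f^T(\beta I-M)f=\sum_{l=1}^2\sum_w\bigl(g_l(M)f\bigr)_w^2+\frac{f^T(\beta^{2n}I-L^2)f}{2n\beta^{2n-1}} .
\]
Lagrange's identity, applied to each row of $L$, gives
\[
f^T(\beta^{2n}I-L^2)f=(\beta^{2n}-\tr L^2)\sum_wf_w^2+\frac12\sum_{u,w,w'}\bigl(L_{u,w}f_{w'}-L_{u,w'}f_w\bigr)^2 .
\]
The entries of $L$, $g_1(M)$ and $g_2(M)$ are pure terms of size at most $nk$. All the families that appear thus have complexity bounded in terms of $k$ and $n$, as required.
\end{proof}

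\subsection{Unlabelled Fields}

In the setting of Theorem~\ref{thm:unlabelled}, the symmetric group on $[p]$ acts on the variables. We use this action to reduce arbitrary squares to squares of terms of bounded size.

\begin{proof}[Proof of Theorem~\ref{thm:unlabelled}]
Let $\E$ be given by Lemma~\ref{lem:virtual} with size bound $12d$, and assume that $p>12d$.

Let $\mu$ be a multilinear monomial of degree at most $2d$, whose indices lie among distinct labels $y_1,\dots,y_v\in[p]$ with $v\le12d$. Replacing each label $y_i$ by a free variable $x_i$, and each factor by the atom it stands for, gives a basic term $\mu^\circ$. Define
\[
\pE[\mu]=\frac1{(p)_v}\,\E\Bigl(\sum_xD(x)\,\mu^\circ(x)\Bigr).
\]
Adding an unused label multiplies the value of the sum in $(\FF_{r^m},\FF_r)$ by $r^m-v$. By (V2), it multiplies the value of $\E$ by $p-v$, so $\pE$ is well defined. It is invariant under permutations of $[p]$. The first assertion of the theorem, including $\pE[1]=1$, is (V1).

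Conversely, a term $t$ with $v$ free variables, together with distinct labels $y=(y_1,\dots,y_v)$, gives a polynomial $\hat t(y)$. To obtain it, replace atoms by the corresponding Boolean variables, equalities by Kronecker deltas, and counts by sums over $[p]$. This operation respects products. Suppose that $t$ has size at most $12d$, and that its basic terms have at most $2d$ atoms other than equalities. We claim that
\begin{equation}\label{eq:hat}
\pE[\hat t(y)]=\frac1{(p)_v}\,\E\Bigl(\sum_xD(x)\,t(x)\Bigr).
\end{equation}
We may assume that $t$ is basic. Split both sides according to the pattern of coincidences among its variables, using (V2) on the right. A pattern that is consistent with the equality atoms, and has $j$ distinct values besides the $v$ labels, contributes $(p-v)_j$ copies of a monomial $\mu$ to the left side, up to relabelling. Its contribution is therefore
\[
\frac{(p-v)_j}{(p)_{v+j}}\,\E\Bigl(\sum D\mu^\circ\Bigr)=\frac1{(p)_v}\,\E\Bigl(\sum D\mu^\circ\Bigr),
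\]
which is also its contribution to the right side. This proves~\eqref{eq:hat}.

For the second assertion, multiply a closure constraint by a monomial. The result is $\hat t(y)$ for a term $t$ that vanishes in every $(\FF_{r^m},\FF_r)$, so its pseudoexpectation is zero by~\eqref{eq:hat} and (V2). The same argument shows that $\pE$ satisfies the field axioms. In these structures we also have $\#_z[z\in S]\cdot\mu^\circ=r\,\mu^\circ$. By~\eqref{eq:hat} and (V2), this gives $\pE[\mu\sum_zs_z]=p^{1/m}\,\pE[\mu]$.

It remains to prove positivity. Let $W$ be the space of multilinear polynomials of degree at most $d$, with the monomials as an orthonormal basis. Let $W_-$ be the span of the negative eigenspaces of the form $(f,g)\mapsto\pE[fg]$. It is invariant under permutations of $[p]$.

Suppose that $W_-\ne0$. Then some monomial has a nonzero orthogonal projection $f$ onto $W_-$. After relabelling, we may assume that the indices of this monomial lie in $[v]$, where $v=3d$. The projection commutes with permutations, so $f$ is fixed by every permutation that fixes $[v]$ pointwise. Hence $f$ is a linear combination of orbit sums of monomials under this subgroup.

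Each orbit sum is a multiple of a sum over at most $3d$ distinct labels outside $[v]$. Expressing distinctness by $D$, we find that $f=\hat t(1,\dots,v)$ for a term $t$ of size at most $6d$, whose basic terms have at most $d$ atoms other than equalities. Since $D^2=D$ in every structure, \eqref{eq:hat}, (V2) and (V3) give
\[
\pE[f^2]=\frac1{(p)_v}\,\E\Bigl(\sum_x\bigl(D(x)\,t(x)\bigr)^2\Bigr)\ge0 .
\]
This contradicts $0\ne f\in W_-$.
\end{proof}

\section{Conclusion}

We have shown that the subfield obstruction is present in prime fields, for all Cauchy--Schwarz arguments of bounded complexity, and that knowing the exact values of character sums does not remove it. A sum-of-squares proof that improves on $\omega(G_p)\le\sqrt p$ for all large primes must therefore use certificates whose complexity tends to infinity. This holds in every degree, and in particular for the degree-$4$ proofs sought in~\cite{KY,Rand}.

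The unrestricted value of the hierarchy on $G_p$ is not determined by our results, and the restriction on complexity can matter. If the elements of $\FF_p$ are named, the constraints of Theorem~\ref{thm:unlabelled} are refuted in constant degree by following the chain $x,2x,3x,\dots$ through the field. Likewise, Kunisky's conjectured bounds on the least eigenvalues of localizations~\cite{Kun} would improve $\sqrt p$ by constant factors. They would do so through norm bounds with nothing to spare, which Corollary~\ref{cor:spectral} does not cover.

One way to settle the full question would be to show that every certificate of fixed degree for $G_p$ can be replaced by one of bounded complexity, at the cost of a factor $p^{\varepsilon}$ in the bound. With Theorem~\ref{thm:main}, this would rule out a power saving in every fixed degree.

\end{document}
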